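# Exact Fréchet distance oracles of sublinear size and sublinear query time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Farhana, Katz and Ramesh posed the problem of storing an $n$-vertex curve in near-linear space so that its exact discrete Fréchet distance to a query curve of constant size $k$ can be computed in sublinear time. They solved it in the plane for $k\le4$. We solve it for every $k$, in every fixed dimension, and for both the discrete and the continuous distance. Apart from the curve itself, our oracle occupies only $O(n^{1-\delta})$ words, and it answers queries deterministically in $O(n^{1-\delta})$ time, for a constant $\delta>0$. The method also gives linear-space structures with sublinear query time for paths in trees, exact nearest-neighbor search and closest-subcurve search. A reduction from set disjointness gives evidence that $\delta$ must tend to $0$ as $k$ grows.

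## 1. Introduction

Let $P=(p_1,\dots,p_n)$ and $Q=(q_1,\dots,q_k)$ be polygonal curves in $\mathbb R^d$. Their *Fréchet distance* $d_F(P,Q)$ is the least $r$ such that two points can traverse $P$ and $Q$ continuously and monotonically while staying within distance $r$. In the *discrete* distance $d_{dF}$ the points occupy only vertices, and in each step one or both advance to the next vertex. A *distance oracle* preprocesses $P$ and returns the distance to a query $Q$. For constant $k$, near-linear query time needs no preprocessing.

### Previous results

The best exact oracles we know of are the following.

| Source | Distance | Queries | Space | Query time |
|---|---|---|---|---|
| [AFKR] | discrete | $d=2$, $k\le3$ | $O(n\log n)$ | $O(\log^3n)$ |
| [AFKR] | discrete | $d=2$, $k=4$ | $n^{1+o(1)}$ | $n^{1/2+o(1)}$ |
| [BD] | continuous | $d=1$ | $O(n\log n)$ | $O(k^2\log^2n)$ |
| [B+] | continuous | $d=2$, horizontal segment | $O(n\log n)$ | $O(\log n)$ |
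| [B+] | continuous | $d=2$, $k=2$ | $O(ns^{3+\varepsilon}+n^2)$, $1\le s\le n$ | $O((n/s)\log^2n)$ |
| [BCDH] | both | fixed $d,k$ | $n^{\mathrm{poly}(d,k)}$ | $O(\log n)$ |

Much smaller oracles exist if approximation is allowed [DH, FF].

Tabulating short blocks of $P$ in the standard way trades space $n^{1+\eta}$ for query time $n^{1-\Omega(\eta)}$, but the polynomial saving disappears at near-linear space. To our knowledge, near-linear space with query time $n^{1-\Omega(1)}$ was open in the plane for the discrete distance with $k=5$. For the continuous distance it was open even for segment queries.

### New results

**Theorem 1.** Fix $d,k\ge1$, $0<\varepsilon\le1$, and one of the distances $d_F,d_{dF}$. There is a constant
$$\delta\ \ge\ \varepsilon\cdot 2^{-\beta\log_2^2(2k)},$$
where $\beta$ depends only on $d$, with the following property. From a curve $P$ with $n$ vertices in $\mathbb R^d$ one can build, in $O(n^{1+\varepsilon})$ time, an index of $O(n^{1-\delta})$ words. Given the index and read-only access to $P$, the exact distance between any $k$-vertex curve and $P$, or any subcurve of $P$ specified in the query, can be computed in $O(n^{1-\delta})$ time. Both algorithms are deterministic, and the bounds are worst-case.

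For the discrete distance, subcurves begin and end at vertices. No general position assumption is needed.

**Theorem 2.** With $O(n)$ total space, and preprocessing and query bounds as in Theorem 1, one can answer each of the following exactly, for either distance and a $k$-vertex query curve $Q$.

- (a) For a geometric tree with $n$ vertices, find the distance from $Q$ to the path between two query vertices.
- (b) For a collection of curves with $n$ vertices in total, find a curve nearest to $Q$.
- (c) For a curve with $n$ vertices, find a subcurve nearest to $Q$.

The exponents are very small, and the oracles of [AFKR] remain faster where they apply. The next reduction addresses the dependence of $\delta$ on $k$ and $\varepsilon$.

**Theorem 3.** From nonempty sets of total size $N$ one can construct, in $O(N\log N)$ time, a planar curve $P$ with at most $2N$ vertices and the following property. For any fixed $h\ge2$ and any $h$ of the sets, one can construct in $O(1)$ time a curve $Q$ with $2h+1$ vertices such that
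$$\text{the }h\text{ sets share an element}\iff d_{dF}(P,Q)\le2\iff d_F(P,Q)\le2 .$$

Under conjectures recalled in Section 8, this forces $\delta=O(1/k)$ and rules out preprocessing time $n^{1+o(1)}$ for every $k\ge5$.

### The idea

The main step turns an oracle for queries of length $\kappa$ into one for length $2\kappa+1$. Cut $P$ into short blocks. A matching of $Q$ to $P$ places the middle vertex of $Q$ in some block. The parts of $Q$ before and after that block have length at most $\kappa$. So the old oracle can find all blocks that can be reached from the start and from which the end can be reached. We cannot afford to inspect the interiors of all these blocks.

Instead we store a few *negative queries*, each in $O(1)$ words. Rerunning the old oracle on a stored query produces many blocks that this query cannot traverse, since otherwise it would be positive. A new query that behaves identically on most blocks cannot traverse them either. We choose the stored queries so that, if many blocks remain unexplained, the new query must be positive.

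The greedy choice of negative instances adapts the list of all-zero rectangles that Larsen and Williams use for Boolean matrix–vector products [LW]. Sublinear space comes from function inversion [H, FN], which was applied to implicit geometric sets in [AESZ, ACDI, DGYZ]. We prove the version we need.

## 2. Model and standard tools

We use the real RAM customary in semialgebraic range searching, with exact roots of constant-degree univariate polynomials and arithmetic on $O(\log n)$-bit integers. Constant factors may depend on $d,k,\varepsilon$. The notation $\tilde O$ also hides powers of $\log n$, whose exponents may depend on them.

A predicate is *simple* if it is defined by a constant-size first-order formula over the reals. By quantifier elimination, it is a Boolean combination of $O(1)$ polynomial inequalities of constant degree. We use three standard facts.

**(T1) Sign vectors [BPR].** A set of $s$ polynomials of constant degree in a constant number $E$ of variables realizes $O(s^E)$ sign vectors. A point realizing each of them can be computed in total time $O(s^{E+1})$.

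**(T2) Simplicial partitions [Ma].** Given $m$ points in $\mathbb R^E$, $E\ge2$, and an integer $2\le s<m$, one can partition the points in polynomial time into classes of size in $[s,2s)$, each contained in a relatively open simplex. Every hyperplane crosses (meets without containing) $O((m/s)^{1-1/E})$ of the simplices.

**(T3) Greedy hitting sets.** If each of $M$ sets contains at least a $1/s$ fraction of a finite universe, the greedy algorithm finds a set of size $O(s\log(M+1))$ meeting all of them.

## 3. Chains

We reduce both distances to one problem. Fix a simple predicate $C(x;w,w')$ and two real functions $\mathrm{lo}(x;w)$, $\mathrm{hi}(x;w)$ with simple graphs. Here the *item* $x$ and the *symbols* $w,w'$ are real vectors of dimension at most a constant $D$.

The input is a sequence of items $x_1,\dots,x_n$. An interval $K$ of positions is *good for $w$* if
$$\mathrm{lo}(x_u;w)\le \mathrm{hi}(x_v;w)\qquad\text{for all }u\le v\text{ in }K .$$
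Empty intervals are good, and so are subintervals of good intervals. Write $(i,i']=\{i+1,\dots,i'\}$.

A *pattern* is a sequence $W=(w_1,\dots,w_k)$ of symbols, and $W[a,b]=(w_a,\dots,w_b)$. A *chain* for $W$ is a sequence of positions $i_1\le\dots\le i_k$ such that

- **(C1)** $C(x_{i_j};w_j,w_{j'})$ holds whenever $j\le j'$ and $i_j=i_{j'}$;
- **(C2)** $(i_j,i_{j+1}]$ is good for $w_j$, for every $j<k$.

A *chain query* $\theta=(W,I,J)$, where $I,J$ are intervals, is *positive* if there is a chain with $i_1\in I$ and $i_k\in J$. Such a chain is a *solution*. Otherwise $\theta$ is *negative*.

Consecutive entries of a chain form a chain for the corresponding subpattern. Conversely, chains for $W[1,j]$ and $W[j+1,k]$ with $i_j<i_{j+1}$ concatenate to a chain exactly when $(i_j,i_{j+1}]$ is good for $w_j$.

### The discrete distance

Let $x_i=p_i$. Use the $k+1$ symbols $w_j=(q_j,q_{j+1},r)$ for $0\le j\le k$, where $q_0=q_1$ and $q_{k+1}=q_k$. Let $C(x_i;w_j,w_{j'})$ say that $\|p_i-q_j\|\le r$. Put $\mathrm{lo}(x_i;w_j)=\|p_i-q_{j+1}\|$ and $\mathrm{hi}(x_i;w_j)=r$.

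**Lemma 4.** For $i\le i'$, there is a chain from $i$ to $i'$ if and only if $d_{dF}((p_i,\dots,p_{i'}),Q)\le r$.

*Proof.* Given a traversal, let $i_0=i$, and for $j\ge1$ let $i_j$ be the last position paired with $q_j$. All positions in $(i_j,i_{j+1}]$ are paired with $q_{j+1}$, so this is a chain.

Given a chain, pair $q_1$ with positions $i_0,\dots,i_1$. For $j\ge2$, pair $q_j$ with the positions in $(i_{j-1},i_j]$, or with $i_j$ if that interval is empty. This is a traversal of cost at most $r$. ∎

### The continuous distance

This encoding restates the free-space conditions of [AG, AD]. Assume $n,k\ge2$, repeating a vertex if necessary. Parametrize $P$ by $[1,n]$, linearly on edges, with $P(i)=p_i$. Let $x_i=(p_i,p_{i+1})$ for $i<n$, and $w_j=(q_j,q_{j+1},r)$ for $1\le j\le k$, where $q_{k+1}=q_k$. The set
$$\Lambda(s,s';p)=\{\lambda\in[0,1]:\|(1-\lambda)s+\lambda s'-p\|\le r\}$$
is a closed interval or is empty.

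Let $C(x_i;w_j,w_{j'})$ say that there are $\lambda\le\lambda'$ with $\lambda\in\Lambda(p_i,p_{i+1};q_j)$ and $\lambda'\in\Lambda(p_i,p_{i+1};q_{j'})$. Let $\mathrm{lo}(x_i;w_j)$ and $\mathrm{hi}(x_i;w_j)$ be the endpoints of $\Lambda(q_j,q_{j+1};p_i)$, or $2$ and $-1$ if that set is empty.

**Lemma 5.** For $i\le i'$, there is a chain from $i$ to $i'$ if and only if $d_F(P[z,z'],Q)\le r$ for some $z\le z'$ with $z\in[i,i+1]$ and $z'\in[i',i'+1]$. In that case one may take for $z$ the first point of edge $i$ within distance $r$ of $q_1$, and for $z'$ the last point of edge $i'$ within distance $r$ of $q_k$.

*Proof.* Nonempty intervals $[l_1,h_1],\dots,[l_m,h_m]$ have nondecreasing representatives if and only if $l_u\le h_v$ for all $u\le v$. For sufficiency, take the prefix maxima of the $l_u$.

Given a traversal, choose $z=z_1\le\dots\le z_k=z'$ with $P(z_j)$ matched to $q_j$. Choose integers $i=i_1\le\dots\le i_k=i'$ with $z_j\in[i_j,i_j+1]$. Then (C1) holds. Every $u\in(i_j,i_{j+1}]$ satisfies $z_j\le u\le z_{j+1}$, so these vertices are matched in order to points of $q_jq_{j+1}$. This gives (C2).

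Given a chain, apply the interval fact to (C1) on each edge. We obtain $z_1\le\dots\le z_k$ with $z_j\in[i_j,i_j+1]$ and $\|P(z_j)-q_j\|\le r$. Move $z_1$ back and $z_k$ forward to the extreme points named in the statement. By (C2), the vertices $p_u$ with $u\in(i_j,i_{j+1}]$ have nondecreasing partners on $q_jq_{j+1}$ within distance $r$.

These pairs and the pairs $(P(z_j),q_j)$ form a monotone sequence. Consecutive pairs lie on a common edge of $P$ and a common edge of $Q$. By convexity of the norm, linear interpolation gives a traversal of cost at most $r$. ∎

In particular, $d_F(P,Q)\le r$ exactly when $\|p_1-q_1\|\le r$, $\|p_n-q_k\|\le r$, and there is a chain from $1$ to $n-1$.

### Indexes

The *summary* of an interval for $w$ records whether it is good, a position maximizing $\mathrm{lo}$, and a position minimizing $\mathrm{hi}$. The concatenation of nonempty intervals $K,K'$ is good exactly when both are good and $\max_K\mathrm{lo}\le\min_{K'}\mathrm{hi}$. So summaries of adjacent intervals combine in constant time.

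Our query algorithms access the query symbols only through *tests*. A test evaluates a simple predicate at $O(1)$ numbers taken from the query, the items and the stored data. A *round* is a batch of tests that are all known before any of them is evaluated. Independent subroutines are run in lockstep and share their rounds. Rounds matter only for the parametric search in Section 7.

A **$(\kappa,\delta)$-index** is a structure of size $\tilde O(n^{1-\delta})$ that, with read-only access to the items, answers summary queries and chain queries of length at most $\kappa$. Each query must take $\tilde O(n^{1-\delta})$ time and $\tilde O(1)$ rounds.

## 4. Range reporting and summaries in sublinear space

We begin with a deterministic form of rainbow tables [O].

**Lemma 6.** Let $h\ge2$. Let $f$ map $\{0,\dots,L-1\}$ to itself, be computable in $O(\log L)$ time, and give each value at most $h$ preimages. In polynomial time one can build a structure of size $O(L/h+1)$ that lists $f^{-1}(y)$, for any $y$, in $\tilde O(h^{10})$ time.

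*Proof.* If $L<32h^5$, evaluate $f$ everywhere. Otherwise take a prime $M\in[L,2L]$ and extend $f$ to $\mathbb Z_M$ by the identity on the new elements. Put $m=\lfloor M/h^3\rfloor\ge32h^2$.

*Construction.* We maintain $m$ *threads* with distinct current values. In step $i$ we choose an affine bijection $\pi_i$ of $\mathbb Z_M$. A thread with value $y$ *visits* $\pi_i(y)$ and takes the new value $f(\pi_i(y))$. Threads whose new value is not unique terminate, and are replaced by new threads with distinct values not currently in use. Let $U$ be the set of elements never visited. Once $|U|\le M/h$, all threads terminate.

Suppose $|U|>M/h$. A uniformly random affine bijection maps any two distinct elements to a uniformly random pair of distinct elements. The number of newly visited elements therefore has mean $m|U|/M\ge16$, and variance at most its mean. By Chebyshev's inequality, it is at least $m|U|/(2M)$ with probability at least $3/4$.

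Two given threads collide with probability at most $(h-1)/(M-1)\le h/M$. By Markov's inequality, with probability at least $1/2$, at most $2m^2h/M$ threads terminate. Hence some $\pi_i$ satisfies both bounds, and we find one by exhaustive search.

Each step multiplies $|U|$ by at most $1-m/(2M)$, so there are $\lambda=O(h^3\log h)$ steps. The total number of threads is at most
$$m+2\lambda m^2h/M=O(M\log h/h^2).$$
Store the maps $\pi_i$, and the final set $U$ sorted by $f$-value. For each thread, store its first step and initial value, keyed by its last step and final value. This takes $O(L/h)$ words. At most $h$ threads share a key, because in their last step they visit distinct preimages of one value.

*Query.* Look up $y$ in the table for $U$. Then, for each $i\le\lambda$, set $y_i=y$ and compute $y_{j+1}=f(\pi_{j+1}(y_j))$ for $i\le j<\lambda$. Replay every thread with a key $(j,y_j)$, $j\ge i$, and collect the preimages of $y$ that it visits.

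A thread that visits a preimage of $y$ in step $i$ has one of these keys, so every preimage is found. The number of evaluations is $O(h\lambda^3)=\tilde O(h^{10})$. ∎

**Lemma 7.** For every simple predicate $\Phi(\xi;\eta)$ there is $c\in(0,1/2]$ with the following property. Let $\xi_1,\dots,\xi_L$ be points, each computable from its index in $O(1)$ time, and let $h\ge2$. In polynomial time one can build a structure of size $O(L/h+1)$ that, given $\eta$,

- reports the $\mathrm{occ}$ indices $i$ satisfying $\Phi(\xi_i;\eta)$ in time $\tilde O(h^{10}(L^{1-c}+\mathrm{occ}))$;
- decides whether $\mathrm{occ}=0$ in time $\tilde O(h^{10}L^{1-c})$.

Both operations use $\tilde O(1)$ rounds.

*Proof.* Linearize as in [AM]: replace $\xi_i$ by the vector of its monomials up to the degree of $\Phi$, and append $i$ to make the points distinct. In the resulting space $\mathbb R^E$, the predicate is determined by the signs of $O(1)$ affine functions depending on $\eta$.

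Build a partition tree as follows. Let $\rho$ be a large constant. We may assume $h\ge2\rho$, since this changes only constant factors. A node with at most $h$ points is a leaf. At a node with $m>h$ points, apply (T2) with $s=\lceil m/\rho\rceil$. This gives at most $\rho$ children, of sizes between $m/\rho$ and $3m/\rho$. The tree has $O(L/h+1)$ nodes. We store the simplices but not the points.

Simplices may overlap, so we adjust each partition before recursing. Group the node's points by the set of child simplices containing them. Within each group, reassign the points in index order to the first child, the second child, and so on, preserving the number that each child receives from the group. Sizes and containment are unchanged. Now $O(1)$ stored index thresholds determine the child of any point.

Thus the map from an index to its leaf is computable in $O(\log L)$ time. By Lemma 6, we can list any leaf in $\tilde O(h^{10})$ time using $O(L/h+1)$ further words.

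A query descends level by level into the children whose simplices are crossed by one of its hyperplanes. There are at most $A\rho^{1-1/E}$ such children per node, with $A$ independent of $\rho$. Put $c=1/(2E)$ and choose $\rho$ so that $A\rho^{1-1/E}\le(\rho/3)^{1-c}$. The depth is at most $\log_{\rho/3}L$, so the query reaches $O(L^{1-c})$ nodes.

At a crossed leaf, or if the root is a leaf, list and test the points. On an uncrossed simplex the predicate is constant. If it is true there, list all leaves below, or simply stop in the case of an emptiness query. ∎

We apply Lemma 7 only to a fixed finite list of predicates derived from $C,\mathrm{lo},\mathrm{hi}$. From now on $c$ is the least of their exponents. It does not depend on the pattern length.

Call a pair of positions $(u,v)$ *$B$-near* if $u\le v<u+B$. Index the points $(u,v,x_u,x_v)$ by $(u,v-u)$, using dummy points when $v>n$. For $2\le B\le n$, Lemma 7 with $L=nB$ and $h=B^2$ reports near pairs with
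$$\text{space }O(n/B)\quad\text{and time }\tilde O(B^{21}n^{1-c}+B^{20}\,\mathrm{occ}).\tag{1}$$
The second term is absent for emptiness queries.

**Lemma 8.** A $(0,\delta_0)$-index with $\delta_0=c^2/242$ can be built in polynomial time.

*Proof.* Assume $n\ge2$. We first show how to maximize $\mathrm{lo}$ over an interval $K$. Minimizing $\mathrm{hi}$ is symmetric.

By (T1), there are polynomially many sets $\{u\in K:\mathrm{lo}(x_u;w)>y\}$, over all $K,w,y$. By (T3), we can store a set $R$ of size $\tilde O(\sqrt n)$ meeting all those of size at least $\sqrt n$. If $K\cap R$ is empty, then $|K|<\sqrt n$, and we run a tournament on $K$.

Otherwise find the best position in $K\cap R$ by a tournament. Fewer than $\sqrt n$ positions of $K$ are strictly better. Report them by Lemma 7 with $h=\lceil n^{c/11}\rceil$, and run another tournament. The space and time are $\tilde O(n^{1-c/11})$.

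To decide goodness, let $B=\lceil n^{c/22}\rceil$. Cut the sequence into blocks of length $B$, and build the preceding structure on each block. Using (1), test in time $\tilde O(n^{1-c/22})$ whether $K$ contains a $B$-near pair with $\mathrm{lo}(x_u;w)>\mathrm{hi}(x_v;w)$. If so, $K$ is not good. If not, its intersection with each block is good. Find the extremes of these intersections and combine their summaries in a balanced tree. The space and time are $\tilde O(n/B^{c/11})=\tilde O(n^{1-\delta_0})$, and there are $\tilde O(1)$ rounds. ∎

## 5. Propagation between pieces

Fix a query $\theta=(W,I,J)$ of length $k$ and an interval $Y$. We define the positions at which a solution can enter and leave $Y$.

- Let $\mathrm{In}_1(Y)=I\cap Y$. For $a>1$, let $\mathrm{In}_a(Y)$ consist of those $i\in Y$ for which some chain for $W[1,a-1]$ starts in $I$ and ends at a position $z$ before $Y$, with $(z,i]$ good for $w_{a-1}$.
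- Let $\mathrm{Out}_k(Y)=J\cap Y$. For $b<k$, let $\mathrm{Out}_b(Y)$ consist of those $i\in Y$ for which some chain for $W[b+1,k]$ starts at a position $z$ after $Y$ and ends in $J$, with $(i,z]$ good for $w_b$.

Subintervals of good intervals are good, so all these sets are intervals. Splitting and concatenating chains gives the following fact.

**(★)** A chain $i_a,\dots,i_b$ for $W[a,b]$ inside $Y$ extends to a solution with no other entry in $Y$ if and only if $i_a\in\mathrm{In}_a(Y)$ and $i_b\in\mathrm{Out}_b(Y)$.

**Lemma 9.** Let the sequence be a concatenation of pieces $Y_1,\dots,Y_N$. Suppose that summary queries and chain queries of length at most $\kappa$ inside $Y_s$ take time $T_s\ge1$ and $\tilde O(1)$ rounds. Then in time $\tilde O(\sum_sT_s)$ and $\tilde O(1)$ rounds one can compute, for all $s$,
$$\mathrm{In}_a(Y_s)\ \text{ for }a\le\kappa+1,\qquad \mathrm{Out}_b(Y_s)\ \text{ for }b\ge k-\kappa .$$
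If $k\le\kappa$, one can also answer $\theta$ within these bounds.

*Proof.* Suppose $\mathrm{In}_1,\dots,\mathrm{In}_j$ are known, where $j\le\kappa$ and $j<k$. A chain for $W[1,j]$ can start in $I$ and end in a suffix $S$ of a piece $Y$ if and only if
$$(W[a,j],\ \mathrm{In}_a(Y),\ S)$$
is positive for some $a\le j$. Here $a$ is the index of the first entry in $Y$. By binary search, in all pieces simultaneously, find the last position of each piece at which such a chain can end, if there is one.

Let $z_s$ be the last of these positions before $Y_s$. If it does not exist, $\mathrm{In}_{j+1}(Y_s)$ is empty. Otherwise, because subintervals of good intervals are good,
$$\mathrm{In}_{j+1}(Y_s)=\{i\in Y_s:(z_s,i]\text{ is good for }w_j\}.$$
The positions strictly between $z_s$ and $Y_s$ form a suffix of one piece followed by whole pieces. Their summaries, for all $s$, are obtained from one summary query per piece and a segmented parallel prefix computation. A further binary search in each $Y_s$ then finds $\mathrm{In}_{j+1}(Y_s)$.

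The sets $\mathrm{Out}_b$ are computed in the same way from right to left, using the first possible starting position in each piece.

If $k\le\kappa$, then by (★), $\theta$ is positive exactly when some query $(W[a,k],\mathrm{In}_a(Y_s),J\cap Y_s)$ is positive. ∎

A piece consisting of one item needs no index. Hence any chain query inside an interval $Z$ can be answered without an index in $\tilde O(|Z|)$ time and $\tilde O(1)$ rounds. We call this *scanning* $Z$.

## 6. Doubling the query length

Put $\gamma=c/(88D)$.

**Lemma 10.** Suppose every sequence has a $(\kappa,\delta)$-index, where $0<\delta\le1$, and let $1\le k\le2\kappa+1$. Then chain queries of length $k$ can be answered in $\tilde O(1)$ rounds, with space and time
$$\tilde O\big(n^{1-\gamma\delta/(2k^2)}\big).$$
The construction takes time $n^{O(Dk)}$, plus the time to build $(\kappa,\delta)$-indexes on intervals of total length $O(n)$.

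*Proof.* Set
$$g=\lfloor n^{\gamma/k^2}\rfloor,\qquad B=g^{k+1},\qquad t=\lceil g^{\delta/2}\rceil,\qquad \mu=\lceil k/2\rceil .$$
If $g<2$, then $n=O(1)$ and we scan. Since $B\le n^{2\gamma/k}$, we have
$$B^{22(Dk+1)}\le n^{88D\gamma}=n^c\le\sqrt n.\tag{2}$$

**Step 1: localizing a solution.** For $e=1,\dots,k+1$, cut the sequence into *level-$e$ blocks* of length $g^e$; the last block may be shorter. The partitions are nested. Build a $(\kappa,\delta)$-index on every block. The total size of these indexes is $\tilde O(n/g^\delta)$, and so is the total cost of one query in each.

A *triple* is $(Z,a,b)$, where $Z$ is a block of some level $e\le k$ and $1\le a\le\mu\le b\le k$. Its *weight* is $|Z|$. There are $O(n/g)$ triples, of total weight at most $k^3n$.

Let $Y$ be the level-$(e+1)$ block containing $Z$. The triple *succeeds* for $\theta$ if the query
$$\big(W[a,b],\ Z\cap\mathrm{In}_a(Y),\ Z\cap\mathrm{Out}_b(Y)\big)\tag{3}$$
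is positive.

We claim that $\theta$ is positive if and only if some triple succeeds. A successful triple gives a solution by (★). Conversely, take a solution, and let $[a_e,b_e]$ be the set of indices $j$ for which $i_j$ lies in the same level-$e$ block as $i_\mu$. These are $k+1$ nested nonempty subsets of $\{1,\dots,k\}$, so two consecutive ones coincide, say at levels $e$ and $e+1$. Then entries $a_e,\dots,b_e$ lie in a level-$e$ block $Z$, and all other entries lie outside its parent $Y$. By (★), $(Z,a_e,b_e)$ succeeds.

Call a triple *open* if both intervals in (3) equal $Z$. Call it *partial* if both are nonempty but it is not open. Only open and partial triples can succeed. Let $F(\theta)$ be the set of open triples. We need three observations.

1. An open triple succeeds exactly when $W[a,b]$ has a chain inside $Z$.
2. The partial triples have total weight $O(n/g)$. Indeed, an interval meets at most two children of $Y$ without containing them, so each $(Y,a,b)$ gives at most four partial triples.
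3. All intervals in (3), and hence $F(\theta)$ and the partial triples, can be computed in time $\tilde O(n/g^\delta)$. Apply Lemma 9 at each level, using $a\le\mu\le\kappa+1$ and $b\ge\mu\ge k-\kappa$.

**Step 2: grouping similar patterns.** The *type* of a pair of positions $u\le v$ under $W$ is the list of truth values of
$$C(x_u;w_j,w_{j'})\quad(1\le j\le j'\le k),\qquad \mathrm{lo}(x_u;w_j)\le\mathrm{hi}(x_v;w_j)\quad(1\le j\le k).$$
The types of the pairs inside an interval determine all chains in that interval, for every subpattern.

Two patterns are *equivalent* if they give every pair the same type. Replacing $W$ by an equivalent pattern changes neither $F(\theta)$ nor the answer to $\theta$. A pattern has at most $Dk$ coordinates. By (T1), we can therefore compute a set $\mathcal W$ of $O(n^{2Dk})$ patterns representing all equivalence classes.

Let $\mathrm{Diff}(W,W')$ be the set of $B$-near pairs whose types under $W$ and $W'$ differ. There are at most $|\mathcal W|^2$ such sets, and at most $nB$ near pairs. By (T3), we can find a set $R$ of $\tilde O(B^{22})$ near pairs meeting every such set of size at least $n/B^{21}$.

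The *label* of $W$ is the list of types of the pairs in $R$. By (T1), there are $\tilde O(B^{22Dk})$ labels. If $W$ and $W'$ have the same label, then $\mathrm{Diff}(W,W')$ misses $R$, and so
$$|\mathrm{Diff}(W,W')|<n/B^{21}.\tag{4}$$

The set $\mathrm{Diff}(W,W')$ is a union of $O(k^2)$ ranges. Each is defined by the exclusive-or of two instances of $C$, or of two instances of $\mathrm{lo}\le\mathrm{hi}$. Neither predicate depends on $k$. Build the structure (1) for both. By (2) and (4), for patterns with the same label we can list $\mathrm{Diff}(W,W')$ in time $\tilde O(n/B)$.

**Step 3: storing negative queries.** For each label $\sigma$, start with an empty list $\mathcal L_\sigma$. Go through all negative queries $\theta=(W,I,J)$ for which $W\in\mathcal W$ has label $\sigma$. Append $\theta$ to the list if the set
$$V(\theta)=F(\theta)\setminus\bigcup_{\theta'\in\mathcal L_\sigma}F(\theta')$$
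currently has weight greater than $n/t$.

Each addition covers new triples of weight greater than $n/t$, so $|\mathcal L_\sigma|\le k^3t$. The sets $V(\theta)$ only shrink as the list grows. Since $\mathcal W$ represents all patterns, the final lists have the following property.

**(★★)** For every negative query $\theta$, the set $V(\theta)$, formed with the list for its label, has weight at most $n/t$.

We store $R$ and a sorted dictionary from labels to lists. A stored query takes $O(1)$ words. We do not store $\mathcal W$ or the sets $F(\theta')$. By (2), the dictionary has size $\tilde O(B^{22(Dk+1)})=\tilde O(\sqrt n)$. The total space is therefore $\tilde O(n/g^\delta)$. All the enumerations take time $n^{O(Dk)}$.

**Step 4: answering a query $\theta=(W,I,J)$.**

1. Compute the label of $W$ and retrieve its list $\theta_1,\dots,\theta_s$. Let $W_1,\dots,W_s$ be their patterns.
2. Compute $F(\theta)$, every $F(\theta_i)$, and $V(\theta)$. If $V(\theta)$ has weight greater than $n/t$, answer *yes*.
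3. List every $\mathrm{Diff}(W,W_i)$. Call a triple *dirty* if its block contains a pair from one of these sets.
4. For each triple that is partial for $\theta$, belongs to $V(\theta)$, or is dirty, decide (3) by scanning its block. Answer *yes* if one succeeds, and *no* otherwise.

*Correctness.* A *yes* in line 2 is correct by (★★). A *yes* in line 4 is correct by Step 1.

Suppose that $\theta$ is positive but the algorithm answers *no*. Then some triple $(Z,a,b)$ succeeds and is not scanned. This triple is open for $\theta$, is open for some $\theta_i$, and is not dirty. Every pair in $Z$ is $B$-near, so every pair in $Z$ has the same type under $W$ and $W_i$. The chain for $W[a,b]$ inside $Z$ is therefore also a chain for $W_i[a,b]$. Since the triple is open for $\theta_i$, it succeeds for $\theta_i$. This contradicts the fact that $\theta_i$ is negative.

*Time.* Line 1 takes $\tilde O(B^{22})$ time, line 2 takes $\tilde O(tn/g^\delta)$, and line 3 takes $\tilde O(tn/B)$. Each pair makes triples of total weight $O(B)$ dirty. By (4), line 4 therefore takes
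$$\tilde O\big(n/g+n/t+tn/B^{20}\big).$$
The total is $\tilde O(n/g^{\delta/2})$, as claimed. Each line runs its independent subroutines in lockstep and so uses $\tilde O(1)$ rounds. ∎

Start from Lemma 8 and apply Lemma 10 with $\kappa=0,1,3,7,\dots$, each time for all lengths up to $2\kappa+1$. Summary queries are always answered by Lemma 8. The $i$-th application multiplies the exponent by at least $\gamma/(2\cdot4^i)$. This proves:

**Corollary 11.** For every $\ell\ge1$, a $(2^\ell-1,\delta_\ell)$-index can be built in time $n^{O(D2^\ell)}$, where
$$\delta_\ell=\delta_0\,(\gamma/2)^\ell\,2^{-\ell(\ell+1)}.$$

## 7. Proofs of Theorems 1 and 2

### Theorem 1

Use the encodings of Section 3. Their patterns have length at most $k+1$, and $D,c,\gamma,\delta_0$ depend only on $d$. Each item can be read from $P$ in constant time. Take $\ell=\lceil\log_2(k+2)\rceil$. Corollary 11 indexes $m$ items in time $O(m^{Ak})$, for some $A\ge1$ depending only on $d$.

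*Preprocessing.* Cut the item sequence into pieces of length $m=\lceil n^{\varepsilon/(Ak)}\rceil$ and index each piece. This takes time $O(n^{1+\varepsilon})$ and space $\tilde O(T)$, where $T=n/m^{\delta_\ell}$.

*Decision.* The item sequence of a subcurve is an interval of stored items, with at most two new items for partial edges at its ends. An index for a piece also serves every subinterval of that piece. Treat the new items as one-item pieces. Lemmas 4, 5 and 9 then decide whether the distance is at most $r$ in time $\tilde O(T)$ and $\tilde O(1)$ rounds.

*The exact value.* We find the distance $r^*$ by parametric search [Me]. First test $r=0$. If $r^*>0$, maintain bounds $r_-<r^*\le r_+$, initially $0$ and $\infty$. Simulate the decision algorithm for an unspecified $r\in(r_-,r_+)$.

Each test is a simple predicate in $r$, so it has $O(1)$ breakpoints. In each round, sort the breakpoints of all its tests. Binary search among them with the decision algorithm, shrinking $(r_-,r_+)$ until it contains none. The outcomes of the round are then constant on this interval, and the simulation proceeds.

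At the end, the algorithm's answer is constant on $(r_-,r_+)$. This interval contains values below $r^*$, so the answer is *no* throughout. Hence $r^*=r_+$.

There are $\tilde O(1)$ rounds and $O(\log n)$ decisions per round, so the total time is $\tilde O(T)$. Taking $\delta=\varepsilon\delta_\ell/(2Ak)$ absorbs all logarithmic factors and gives the stated bound. ∎

### Theorem 2

(a) As in [AFKR], use a heavy-path decomposition [ST]. Write the items of all heavy paths, in both directions, into one array of length $O(n)$, and index it as above. The item sequence of any tree path is a concatenation of $O(\log n)$ array intervals and single items, which can be found in $O(\log n)$ time. Apply Lemma 9 and parametric search.

(b) Concatenate the item sequences of the curves. Add coordinates that flag the first and last item of each curve, and the first and last symbol of the pattern.

On first items, redefine $\mathrm{lo}=1$ and $\mathrm{hi}=0$. An interval $(i_j,i_{j+1}]$ contains a first item exactly when $i_j$ and $i_{j+1}$ belong to different curves. So this change confines chains to single curves and has no other effect.

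Strengthen $C$ so that the first symbol requires a first item and the last symbol requires a last item. In the continuous case, include the corresponding endpoint distance conditions as well. These predicates are still simple and independent of $k$.

With $I$ and $J$ equal to the whole sequence, the query is positive exactly when some curve is within distance $r$ of $Q$. Parametric search finds the least such $r$. Binary search on $I$ then identifies a curve attaining it.

(c) Use the original encoding, with $I$ and $J$ equal to the whole sequence. By Lemmas 4 and 5, the query is positive exactly when some subcurve is within distance $r$. The least such $r$ exists by compactness, and parametric search finds it. Binary search on $I$ and then on $J$ finds the end positions of a chain. The same lemmas give the subcurve. ∎

## 8. Limits

### Proof of Theorem 3

Let the sets be $S_1,\dots,S_m$. Choose distinct points $a_1,\dots,a_m$ on the unit circle, each with first coordinate at least $1/2$. For each element $e$ of the union of the sets, list the points $a_i$ with $e\in S_i$ in increasing order of $i$, followed by the separator $(-1,0)$. Let $P$ be the concatenation of these lists.

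For indices $i_1\le\dots\le i_h$, put $o=(0,0)$, $v=(2,0)$ and
$$Q=(o,\ 3a_{i_1},\ v,\ 3a_{i_2},\ v,\ \dots,\ v,\ 3a_{i_h},\ o).$$

Suppose the sets share an element $e$. Pair each $3a_{i_j}$ with the occurrence of $a_{i_j}$ in the list of $e$; their distance is $2$. Pair each $v$ with the vertices from one such occurrence to the next, noting that $\|v-a_i\|\le\sqrt3$ for all $i$. Pair the two copies of $o$ with the prefix up to the first occurrence and the suffix from the last. Thus $d_{dF}(P,Q)\le2$, which implies $d_F(P,Q)\le2$.

Conversely, suppose $d_F(P,Q)\le2$. The curve $P$ lies in the unit disk and meets the circle only at vertices. The only point of the disk within distance $2$ of $3a_i$ is $a_i$. So each $3a_{i_j}$ is matched to an occurrence of $a_{i_j}$. The part of $Q$ from $3a_{i_1}$ to $3a_{i_h}$ has first coordinate at least $3/2$, so none of it is matched to a separator. All $h$ occurrences therefore lie in one list, whose element belongs to all $h$ sets. ∎

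### Consequences

*Dependence on $k$.* Goldstein, Kopelowitz, Lewenstein and Porat [GKLP] answer $h$-wise disjointness queries in time $T$ with space $O((N/T)^h)$. They conjecture that this is optimal up to logarithmic factors. Under that conjecture, every exact planar oracle with space $n^{1+o(1)}$ and $k\ge5$ needs query time
$$n^{1-1/\lfloor(k-1)/2\rfloor-o(1)}.$$
So $\delta=O(1/k)$, and the square-root bound of [AFKR] cannot extend to $k=7$.

*Dependence on $\varepsilon$.* An oracle for $k=5$ with preprocessing time $n^{1+o(1)}$ and query time $n^{1-\Omega(1)}$ would give the same bounds for pairwise set disjointness. Kopelowitz and Vassilevska Williams [KV] rule this out under their hypothesis on unbalanced triangle detection. Under that hypothesis, $k=4$ is the limit for near-linear preprocessing *time*. Theorem 1 shows that there is no such limit for near-linear *space*.

Related fine-grained hypotheses have recently been refuted [AV], so these two consequences should be read as evidence. Theorems 1–3 are unconditional. The best exponent $\delta$ for linear space, between our $2^{-O(\log^2k)}$ and the conditional upper bound $O(1/k)$, remains open.
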